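\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}

\title[Decay of a Network with Local Duplication]{The Exact Decay and the Optimal Policy of a Storage Network with Local Duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Time Scales; Stochastic Averaging Principle; Networks with Failures; Asymptotic Optimality}

\begin{document}

\begin{abstract}
A network of $N$ unreliable servers keeps at most $d$ copies of each of its files. A failure erases all the copies on a server, and a server can duplicate only the files it holds, onto randomly chosen servers, at $\rho>1$ times its failure rate. When $d\to\infty$ with $d=O(\log N)$, we determine the decay of this network under the policy which duplicates the files with the fewest copies first. The critical number of copies per server is $\rho-1$ and the time scale of the decay is $\rho^{d+1}/(d(\rho-1)^2)$. On this scale the fraction of surviving files has an explicit limit at every load, including the critical one. No other policy, even one knowing the whole history of the network, has a better limit. As a consequence, the largest number of files that the network can keep during a long time $t$, at most polynomial in $N$, is equivalent to $(\rho-1)N\log\rho/\log t$.
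\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
\subsection*{Storage systems}
A distributed storage system protects its files against disk failures by keeping several copies of them and by replacing the copies which disappear. Replacements use bandwidth, for which the files compete, and in the end every file is lost. A designer needs to know how long the files will last, how many of them can be maintained, and how the bandwidth should be shared. This paper answers these questions asymptotically for a model in which both failures and bandwidth belong to individual servers. Only duplication is considered. For storage with coding, see Dimakis et al.~\cite{Dimakis} and Luby~\cite{Luby}.

\subsection*{Stochastic Models}
Feuillet and Robert~\cite{FR} analyzed the competition between files with at most two copies, and Sun, Feuillet and Robert~\cite{SFR} extended the analysis to $d$ copies. Both papers make two simplifications. Copies disappear independently of each other, and the bandwidth of the $N$ servers is pooled, so that all of it can be spent on a single file. The locations of the copies then play no role. If $\rho$ is the ratio of the duplication rate of a server to its failure rate, such a network is stable when it has fewer than $\rho$ copies per server, and it then decays on the time scale $t\mapsto N^{d-1}t$.

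Without these simplifications the state must record the set of servers holding each file. This model is described in the introduction of~\cite{SFR}, where it is set aside because the \emph{durability}, the time needed to lose a given fraction of the files, appears intractable. Aghajani, Robert and Sun~\cite{ARS} took it up with the \emph{priority policy}: each server duplicates one of its files with the fewest copies, and sends the copy to a random server. This is the analogue of the rarest first rule of peer-to-peer systems~\cite{Legout}. They prove a mean-field limit for $d=2$, study a dominating process for $d>2$, and obtain one-sided bounds on the exponential rate of decay. Whether the bound is sharp is left open there even for $d=2$. The loads of the servers, when repairs are instantaneous, are studied in Sun et al.~\cite{SSMRS}. To our knowledge, neither an asymptotic equivalent of the durability nor the optimality of a policy has been established for the model of~\cite{ARS}. This is the model of the present paper.

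\subsection*{The Time Scale of the Decay}
Fix $\rho>1$ and take the mean lifetime of a server as the unit of time. The durability can be large only if $d$ is large. We therefore let $d\to\infty$ with $d=O(\log N)$, which covers all time scales up to powers of $N$. If there are initially $\beta$ copies per server, put
\begin{equation}\label{tau}
r=\frac{\beta}{\rho-1},\qquad \tau_N=\frac{\rho^{d+1}}{d(\rho-1)^2}.
\end{equation}
Our main result, Theorem~\ref{thdecay}, is that under the priority policy the fraction of files alive at time $\tau_Nt$, $t>0$, converges to the unique solution $x(t)\in(0,x_0]$ of
\begin{equation}\label{decay}
xe^{-rx}=x_0e^{-rx_0-t},\qquad x_0=\min(1,1/r).
\end{equation}
Theorem~\ref{thopt} shows that no policy keeps a larger fraction. Thus the priority policy is asymptotically optimal, constants included, at all loads and all times.

For $r<1$, Equation~\eqref{decay} is, after a change of units, the equation found in~\cite{FR,SFR}. The shape of the decay predicted by the pooled model is therefore correct for the network with local duplication. Its threshold and its time scale are not: $\rho$ becomes $\rho-1$, and $N^{d-1}$ becomes $\tau_N$.

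\subsection*{Stochastic Averaging Principles}
As in~\cite{FR}, and in the loss networks of Hunt and Kurtz~\cite{HK}, a slow process is driven by the equilibrium of a fast one. Here the fast variable is the whole profile of the numbers of copies, which is not a Markov process. Around time $\tau_Nt$, the proportion of surviving files which lack at least $j$ copies is close to
\begin{equation}\label{profile}
\frac{1}{rx(t)+(1-rx(t))\rho^j}.
\end{equation}
This is derived from fluid equations which hold for all sets of files simultaneously. It does not by itself give the rate of decay. A file is lost only after crossing $d$ levels, and the effects of competition at all these levels must add up to a negligible amount. We control them by a transformation of sample paths which moves a copy from a shared server to an empty one.

Several tools are borrowed. Estimates uniform over all subsets are used for load balancing on graphs by Rutten and Mukherjee~\cite{RM} and Weng, Zhou and Srikant~\cite{WZS}. The union bound for small sets is the classical one for expanders~\cite{HLW}. Exponential potentials are used for balanced allocations by Peres, Talwar and Wieder~\cite{PTW}. The transformation of paths is a dynamic version of the switching method for random graphs, see McKay and Wormald~\cite{MW}.

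\subsection*{Outline of the Paper}
Section~\ref{secmodel} defines the model. Section~\ref{secfluid} estimates the bandwidth available to an arbitrary set of files. The local equilibrium is established in Section~\ref{seceq}, and the competition between files with few copies is bounded in Section~\ref{secrare}. The two main theorems are proved in Section~\ref{secdecay}. Section~\ref{seccopies} determines how many files can be kept during a given time. It also gives the exact exponential rate of decay for each fixed $d$, the question raised in~\cite{ARS}. Concentration estimates are proved in the appendix.

\section{The Stochastic Model}\label{secmodel}
There are $N$ servers and $F_N$ files. At time $t$, file $f$ is held by a set $S_f(t)$ of servers, of size $k_f(t)\le d$. It is lost if $k_f(t)=0$ and alive otherwise. The number of files alive is $F(t)$. The sets $S_f(0)$ are independent and uniform among the sets of $d$ servers. Each server fails at rate $1$ and is then replaced by an empty one.

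A \emph{policy} specifies the share $a_{i,f}(t)\ge0$ of its bandwidth that server $i$ gives to file $f$. It may be randomized and may depend on the whole past. It must satisfy $\sum_fa_{i,f}\le1$, and $a_{i,f}=0$ unless $i\in S_f$ and $k_f<d$. With $a_f=\sum_ia_{i,f}\le k_f$, a copy of $f$ is created on each server outside $S_f$ at rate $\rho a_f/(N-k_f)$. Under the \emph{priority policy}, a server divides its bandwidth equally among those of its files which have the fewest copies, provided they have fewer than $d$.

Except in Section~\ref{seccopies}, it is assumed that $\rho>1$ is fixed and that $d=d_N$ satisfies
\begin{equation}\label{scaling}
d\to\infty,\qquad d=O(\log N),\qquad \beta_N=dF_N/N\to\beta\in(0,\infty).
\end{equation}
We fix $t_0>0$ and put $\tau=\tau_N$ and $T=t_0\tau$, so that $T$ is bounded by a power of $N$. The letter $K$ denotes constants which may change from line to line. They do not depend on $N$, on time, on sets of files or on numbers of copies. The integer $N$ is always assumed large, and w.h.p.\ means with probability tending to $1$. The \emph{drift} of a process is the density of its compensator. A bound which holds w.h.p.\ on $[0,T]$ is used in martingale estimates by stopping when it first fails.

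For a set $A$ of files, define
\[
C(A)=\sum_{f\in A}k_f,\qquad H(A)=\Big|\bigcup_{f\in A}S_f\Big|,\qquad a(A)=\sum_{f\in A}a_f,
\]
so that $a(A)\le H(A)\le C(A)$. Their scaled versions, and the scaled size of $A$, are
\[
c_A=\frac{C(A)}{N},\qquad h_A=\frac{H(A)}{N},\qquad v_A=\frac{\rho a(A)}{N}\le\rho,\qquad m_A=\frac{d|A|}{N}.
\]
The index $*$ stands for the set of all files. Let $A_\ell=\{f:1\le k_f\le\ell\}$ and
\[
C_\ell=C(A_\ell),\quad Z_\ell=C_\ell-a(A_\ell),\quad y_j=\frac dN|A_{d-j}|,\quad D=\sum_{f\in A_d}(d-k_f).
\]
In particular $y_0=dF/N$. Under the priority policy, $a(A_\ell)=H(A_\ell)$ for $\ell<d$. For any policy, the drift of $\sum_f(\ell-k_f)^+$, where the sum includes the lost files, is
\begin{equation}\label{cross}
C_\ell-\rho a(A_{\ell-1})=C_\ell-\rho C_{\ell-1}+\rho Z_{\ell-1}.
\end{equation}

\begin{lemma}\label{lemW}
For $L\ge1$, let $w_L(k)=\sum_{\ell=1}^L\rho^{-\ell}(\ell-k)^+$ and $W_L=\sum_fw_L(k_f)$. For any policy, the drift of $W_L$ is
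\begin{equation}\label{driftW}
\rho^{-L}C_L+\sum_{\ell<L}\rho^{-\ell}Z_\ell,
\end{equation}
and $\E\int_0^\infty C_L\diff t\le KF_N\rho^L$. Under~\eqref{scaling}, for $0\le j<d$,
\begin{equation}\label{occup}
\E\int_0^\infty C_{d-j}\diff t\le KN\tau\rho^{-j},\qquad \E\int_0^\infty D\diff t\le \frac{KN\tau}{d}.
\end{equation}
\end{lemma}
\begin{proof}
Multiply~\eqref{cross} by $\rho^{-\ell}$ and sum to get~\eqref{driftW}. The bound on the integral of $C_L$ follows from $Z_\ell\ge0$ and
\begin{equation}\label{wbound}
0\le w_L(k)\le\rho^{1-k}/(\rho-1)^2.
\end{equation}
For the last estimate, $d\le(d-j)(1+j)$ gives $D\le d^{-1}\sum_{j<d}j(1+j)C_{d-j}$.
\end{proof}

The next proposition is proved in the appendix. Its last assertion relies on the fact that there are only $2^{F_N}=e^{o(N)}$ sets of files.

\begin{prop}\label{propconc}
There are constants $n_0,m_0>0$ and a sequence $\eps_N\to0$ such that, for any policy, the following holds w.h.p.\ throughout $[0,T]$.
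\begin{enumerate}
\item No server holds more than $\log^2N$ files.
\item For every $A$ with $m_A\le m_0$,
\begin{equation}\label{small}
H(A)\ge C(A)-\big(n_0+d\sqrt{m_A}\big)|A|.
\end{equation}
\item For every $A$, one has $|h_A(0)-1+e^{-m_A}|\le\eps_N$, and the equations
\begin{equation}\label{fluid}
\dot c_A=v_A-c_A,\qquad \dot h_A=v_A(1-h_A)-h_A,
\end{equation}
integrated over any interval of length at most $1$, hold with an error at most $\eps_N$.
\end{enumerate}
\end{prop}

\section{The Fluid Equations}\label{secfluid}
In this section we work on the event of Proposition~\ref{propconc}, and differential equations are understood in the sense of~\eqref{fluid}. Suppose that $\dot z=-pz+q$ holds in this sense, with $1/K\le p(t)\le K$. Integrating the error by parts on successive unit intervals shows that the variation of constants formula is valid up to $O(\eps_N)$, uniformly in time. This applies in particular to $G=(1+y)h_A-c_A$, for a constant $y\ge0$, since~\eqref{fluid} gives
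\begin{equation}\label{eqG}
\dot G=-(1+v_A)G+v_A(y-c_A).
\end{equation}
The bandwidth available to a set of files will be expressed with the function
\[
g(y)=\frac{\rho y}{1+y},
\]
which is increasing and concave, with fixed points $0$ and $\rho-1$.

\begin{prop}\label{propcover}
For any policy, any $A$ and $t\le T$,
\begin{equation}\label{coverlow}
h_A(t)\ge c_A(t)/(1+m_A)-K\eps_N.
\end{equation}
If all the files of $A$ are alive at time $t$, then, for $0\le s\le t$,
\begin{equation}\label{cover}
|\rho h_A(t)-g(m_A)|\le K\left(\eps_N+e^{s-t}+\frac{D(t)}{N}+\int_s^te^{u-t}\frac{D(u)}{N}\diff u\right).
\end{equation}
\end{prop}
\begin{proof}
Solve~\eqref{eqG} with $y=m_A$. Since $c_A\le m_A$ and $(1+y)(1-e^{-y})\ge y$, one gets $G\ge-K\eps_N$, which gives~\eqref{coverlow}. For~\eqref{cover}, start from time $s$ and use $0\le m_A-c_A(u)\le D(u)/N$ for $u\le t$.
\end{proof}

Two further estimates are needed to treat all loads together. The first one states that a set of files with fewer than $\rho-1$ copies per server has access to more bandwidth than it needs.

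\begin{prop}\label{prophall}
Under the priority policy, for $0<\delta<b<\rho-1$ there are $\theta>1$ and $t_1$ such that $\rho H(A)\ge\theta C(A)$ at any time $t\in[t_1,T]$, for every $A$ with $\delta\le c_A(t)\le b$.
\end{prop}
\begin{proof}
In this proof $o(1)$ tends to $0$, uniformly in $A$, when $N$ and $t$ both tend to infinity. Since $v_*\le\rho h_*$,
\begin{equation}\label{logistic}
\dot h_*\le\rho h_*(1-h_*)-h_*\le-(\rho-1)\big(h_*-(1-1/\rho)\big).
\end{equation}
Hence $h_*\le1-1/\rho+o(1)$, and then $c_*\le\rho-1+o(1)$, on $[t/2,t]$.

Put $b'=(b+\rho-1)/2$. By~\eqref{fluid} there is a constant $s\in(0,1)$ such that $\delta/2\le c_A\le b'$ on $[t-2s,t]$. There is then a constant $w$ such that $\int_{u-w}^uv_A\ge\delta/4$ for $u\in[t-s,t]$. Let $p=h_*-h_{A^c}$ be the fraction of servers which are not empty and hold only files of $A$. It satisfies
\[
\dot p=-(1+v_{A^c})p+v_A(1-h_*).
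\]
Therefore $p\ge p_0=e^{-(1+\rho)w}\delta/(8\rho)$ on $[t-s,t]$ when $N$ and $t$ are large.

We now bound $I=\int_{t-2s}^tv_A$ from below. For $u\in[t-s,t]$, let $B$ be the set of files of $A$ with $d$ copies at time $u$. Then
\[
c_B(u-s)\le c_B(u)\le e^{-s}c_B(u-s)+I+o(1),
\]
so that $c_B(u)\le KI+o(1)$. A nonempty server holding only files of $A\setminus B$ works for $A$, hence $v_A(u)\ge p_0-KI-o(1)$. Integration over $[t-s,t]$ gives $I\ge I_0$ for a constant $I_0>0$.

Finally, solving~\eqref{eqG} from time $t/2$ with $y=\rho-1$ yields
\[
\rho h_A(t)-c_A(t)\ge e^{-2(1+\rho)}(\rho-1-b')I_0-o(1).
\]
Since $c_A(t)\le b$, the proposition follows.
\end{proof}

The second estimate concerns the period before $t_1$, during which an overloaded network sheds its excess of copies. It does so evenly among the files.

\begin{lemma}\label{leminit}
Under the priority policy there is $\eps_0>0$ such that, for every $t_1$, in probability,
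\[
\sup_{t\le t_1}\frac{1}{F_N}\big|\{f:k_f(t)\le2\eps_0d\}\big|\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Here $K$ and $o(1)$ may depend on $t_1$. Let $\bar k$ and $\bar a$ be the averages of $k_f$ and $a_f$ over the $F_N$ files, and put
\[
z_f=\frac{k_f-\bar k}{d},\qquad\psi(z)=\sqrt{z^2+1/d},\qquad R=\frac1{F_N}\sum_f\psi(z_f).
\]
For a set $A$, let $q=|A|/F_N$ and $P_A=h_A-qh_*$. By concavity $P_A(0)\ge-o(1)$, and $h_A\le h_*$ gives
\[
\dot P_A\ge-P_A+(1-h_A)(v_A-qv_*).
\]
Moreover $\int_0^se^u(v_A-qv_*)\diff u=e^s(c_A-qc_*)(s)+o(1)$ and $|c_A-qc_*|\le\beta_NR$. The function $h_A$ is within $o(1)$ of a $(1+\rho)$-Lipschitz function. An integration by parts therefore gives, uniformly in $A$ and $t\le t_1$,
\begin{equation}\label{eqP}
P_A(t)\ge-K\sup_{s\le t}R(s)-o(1).
\end{equation}

Since $0\le\psi''\le\sqrt d$, $z\psi'(z)\ge0$, and each $k_f$ jumps at rate at most $(1+\rho)d$, Taylor's formula bounds the drift of $R$ by
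\[
\frac{\rho}{dF_N}\sum_f\psi'(z_f)(a_f-\bar a)+\frac K{\sqrt d}.
\]
For $B=\{f:k_f\le\ell\}$ with $0\le\ell<d$, one has $a(B)=H(B)$, so $|B|\bar a-a(B)\le-NP_B$. The function $\psi'$ is increasing and bounded by $1$ in absolute value. Summation by parts in $\ell$ and~\eqref{eqP} thus bound the drift by $K\sup_{s\le t}R(s)+o(1)$. The martingale part of $R$ has variance $O(\log^4N/N)$, and $R(0)=d^{-1/2}$. Gronwall's inequality gives $\sup_{t\le t_1}R(t)\to0$ in probability.

It remains to bound $\bar k$ from below. Let $h_0=\min(\beta/(4+4\beta),1-1/\rho)$. When $h_*\le h_0$, Relation~\eqref{coverlow} gives $\bar k\le d/2$. Only $o(F_N)$ files then have $d$ copies, so $v_*=\rho h_*-o(1)$ and $\dot h_*\ge-o(1)$. As $h_*(0)>h_0$, it follows that $h_*\ge h_0-o(1)$ on $[0,t_1]$. Hence $\bar k/d=c_*/\beta_N\ge h_0/\beta-o(1)$, and any $\eps_0<h_0/(2\beta)$ is suitable.
\end{proof}

\section{The Local Equilibrium}\label{seceq}
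In this section and the next one the policy is the priority policy. A number $b\in(0,\rho-1)$ is fixed, and constants may depend on it. We first obtain a rough exponential bound on the number of files which lack $j$ copies.

\begin{prop}\label{proptail}
There are constants $\alpha,\eta\in(0,1)$ and $K_0$, with $12\alpha d\le\log N$, for which the following holds. Let
\[
\sigma_0=\inf\{t\ge d/\eta:y_0(t)\le b\}.
\]
Then w.h.p.\ $C_1\le KNe^{-d/K}$ on $[0,T]$, and, for $\sigma_0\le t\le T$,
\begin{equation}\label{tail}
y_j(t)\le K_0e^{-\alpha j}\quad\text{for all }j\ge0.
\end{equation}
\end{prop}
\begin{proof}
\emph{The potentials.} Take $\eps_0\le\min(1,b/(2\beta))$ as in Lemma~\ref{leminit}. Decrease $m_0$ so that $m_0\le b$ and $8\rho\sqrt{m_0}\le(\rho-1)\eps_0$. Let $\theta\in(1,(1+\rho)/2]$ and $t_1$ be given by Proposition~\ref{prophall} with $\delta=\eps_0m_0/4$. Put $n_1=\rho(n_0+1)$ and $k_1=4n_1/(\theta-1)$. Choose $\alpha\in(0,1)$ such that
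\[
e^{2\alpha}\le(1+\theta)/2,\qquad8\alpha n_1\le(2\rho)^{-k_1},\qquad12\alpha d\le\log N.
\]
With $\eta$ to be chosen later, define, for $\zeta\in\{\alpha,2\alpha\}$,
\[
L(t)=\min\Big(d,\frac{bN}{F(t)},\eps_0d+\eta t\Big),\qquad\Phi_\zeta=e^{\zeta L}\sum_f\big(e^{-\zeta k_f}-(2\rho)^{-k_f}\big).
\]
Note that $L\ge\eps_0d$. A lost file contributes $0$ to $\Phi_\zeta$, and a file alive contributes between $e^{\zeta(L-k_f)}/2$ and $e^{\zeta(L-k_f)}$. We show that, for a large constant $K_1$, w.h.p.
\begin{equation}\label{Phibound}
\Phi_{2\alpha}\le2K_1N\quad\text{and}\quad\Phi_\alpha\le2K_1N/d
\end{equation}
on $[0,T]$. This proves the proposition, since $L=d$ from time $\sigma_0$ on. The estimates below are valid until~\eqref{Phibound} first fails.

\emph{The bandwidth.} We claim that
\begin{equation}\label{expand}
\rho a(A_\ell)=\rho H(A_\ell)\ge\theta C_\ell-n_1|A_\ell|,\qquad\ell<L.
\end{equation}
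Let $m=d|A_\ell|/N$. If $m\le d^{-2}$, the claim follows from~\eqref{small}. Suppose that $m>d^{-2}$. By~\eqref{Phibound}, at most $4K_1Ne^{-\alpha\eps_0d}\le|A_\ell|/2$ files alive have fewer than $\eps_0d/2$ copies. Hence $C_\ell\ge\eps_0d|A_\ell|/4$. If $m\le m_0$, the claim follows from~\eqref{small} and the choice of $m_0$. If $m>m_0$, then $t>t_1$ by Lemma~\ref{leminit}, because $L\le2\eps_0d$ on $[0,t_1]$. Since $\delta N\le C_\ell\le LF\le bN$, Proposition~\ref{prophall} applies.

\emph{The drift.} The sum which defines $\Phi_\zeta$ has drift
\[
\sum_f\Big[(1-e^{-\zeta})(e^\zeta k_f-\rho a_f)e^{-\zeta k_f}-\Big(1-\frac1{2\rho}\Big)(2\rho k_f-\rho a_f)(2\rho)^{-k_f}\Big].
\]
On the files with $1\le k_f<L$, the weight $e^{-\zeta k_f}$ is a nonnegative combination of the indicators of the sets $A_\ell$, $\ell<L$. By~\eqref{expand}, we get an upper bound by replacing $\rho a_f$ with $\theta k_f-n_1$ in the first term for these files. In the second term we use $a_f\le k_f$. A file with $1\le k<L$ copies then contributes at most
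\[
(1-e^{-\zeta})\Big(n_1-\frac{\theta-1}2k\Big)e^{-\zeta k}-\frac12(2\rho)^{-k}\le-\chi ke^{-\zeta k}
\]
for a constant $\chi>0$. This follows from the first term when $k\ge k_1$, and from the second term and the choice of $\alpha$ when $k<k_1$. After multiplication by $e^{\zeta L}$, the files with $k_f\ge L$ contribute at most $KdF_N$ in all.

The variations of $L$ must be added. Its continuous increase adds at most $\zeta\eta\Phi_\zeta$ to the drift, and we take $\eta<\min(1,\chi/(4\alpha))$. Each loss of a file increases $L$ by at most $Kd^2/N$, hence $\Phi_\zeta$ by $O(d^2)$. Files are lost at rate $C_1=O(Ne^{-2\alpha\eps_0d})$, so this adds $o(N)$. Altogether the drift of $\Phi_\zeta$ is at most
\[
KN-\frac\chi2\sum_fk_fe^{\zeta(L-k_f)},
\]
where $K$ does not depend on $K_1$.

For $\zeta=2\alpha$ the last sum is at least $\Phi_{2\alpha}$. For $\zeta=\alpha$ it is at least
\[
\frac{\eps_0d}2\big(\Phi_\alpha-2e^{-\alpha L/2}\Phi_{2\alpha}\big)=\frac{\eps_0d}2\Phi_\alpha-o(N),
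\]
as one sees by discarding the files with $k_f\le L/2$. If $K_1$ is large, each of the processes $\Phi_{2\alpha}/N-K_1$ and $d\Phi_\alpha/N-K_1$ therefore starts below $0$ and has drift at most $-1$ when it is nonnegative. Their jumps are at most $N^{-2/3}$ because $e^{2\alpha d}\le N^{1/6}$. Lemma~\ref{lemdrift} of the appendix gives~\eqref{Phibound}.
\end{proof}

Put $\sigma_1=\sigma_0+d$. Let $\sigma$ be the minimum of $T$ and the first time $t\ge\sigma_0$ at which~\eqref{tail} fails, so that $\sigma=T$ w.h.p. These stopping times depend only on the processes $(k_f)$. By the bound on $C_1$, only $o(N/d)$ files are lost during $[0,d/\eta]$ and $[\sigma_0,\sigma_1\wedge T]$. At most $\log^2N$ are lost at time $\sigma_0$. Consequently, with an error tending to $0$ in probability,
\begin{equation}\label{start}
y_0(\sigma_1\wedge T)\ge\min(\beta,b)-o(1).
\end{equation}

For $0\le y<\rho-1$, the solution of $\pi_0(y)=y$, $g(\pi_{j+1}(y))=\pi_j(y)$ is
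\[
\pi_j(y)=\frac{(\rho-1)y}{y+(\rho-1-y)\rho^j}.
\]
As $j\to\infty$, the sequence $\rho^j\pi_j(y)$ increases to
\[
\Theta(y)=\frac{y}{1-y/(\rho-1)},
\]
and the convergence is uniform on $[0,b]$.

\begin{prop}[Local Equilibrium]\label{propeq}
For each $j$, in probability,
\[
\sup_{\sigma_1\le t\le T}|y_j(t)-\pi_j(y_0(t))|\longrightarrow0,
\]
the supremum over an empty interval being $0$.
\end{prop}
\begin{proof}
Work on $[\sigma',\sigma)$, where $\sigma'=\sigma_0+d/2$. Put $e_j=y_j-\pi_j(y_0)$ and $E_j=\sum_{i>j}e_i$. Then $e_0=0$, $e_j=E_{j-1}-E_j$ for $j\ge1$, and $|E_j|\le Ke^{-\alpha j}$. With $\ell=d-j$,
\[
\sum_{i>j}y_i=\frac dN\Big(\sum_f(\ell-k_f)^+-\ell(F_N-F)\Big).
\]
By~\eqref{tail}, $D\le KN/d$ and $dC_1/N=o(1)$ on $[\sigma_0,\sigma)$. The function $\sum_{i>j}\pi_i$ is Lipschitz on $[0,b]$. Hence~\eqref{cross}, and~\eqref{cover} with $s=\sigma_0$, show that for fixed $j$ the drift of $E_j$ is
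\[
d\big(y_j-g(y_{j+1})+o(1)\big)=d\big(e_j-p_je_{j+1}+o(1)\big).
\]
Here $p_j$ is the slope of a chord of $g$ on $[0,b]$, so $p_j\ge1/\rho$.

Given $\eps>0$, choose $J$ so large that $|E_i|\le\eps$ for all $i\ge J$. Put $\delta_j=\eps(2\rho)^{j-J-1}$ and $\xi=\delta_0/4$. For a fixed sign and $0\le j\le J$, let
\[
Y_j(t)=\pm E_j(t)-\eps-\sum_{i=j+1}^J\delta_i-K_2(\sigma'+1-t)^+,
\]
where the constant $K_2$ is such that all $Y_j(\sigma')\le0$. One always has $Y_J\le0$. Suppose that all the $Y_i$ are at most $\xi$, and that $Y_j\ge0$ for some $j<J$. Then $\pm e_j\le\delta_j+\xi$ and $\pm e_{j+1}\ge2\rho\delta_j-\xi$. The drift of $Y_j$ is thus at most
\[
d(-\delta_j+2\xi+o(1))+K_2\le-1.
\]
The jumps of $Y_j$ are $O(d^2\log^2N/N)$. By Lemma~\ref{lemdrift}, w.h.p.\ none of the $Y_j$ reaches $\xi$. It follows that $|E_j|\le3\eps$ on $[\sigma_1,T]$ for all $j$.
\end{proof}

\section{The Files with Few Copies}\label{secrare}
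The quantity $Z_\ell$ is the bandwidth which the files of $A_\ell$ miss because they share servers with each other. In view of~\eqref{driftW}, we have to show that $\rho^jZ_{d-j}$ is summable in $j$, on average and uniformly in $N$. Relation~\eqref{small} is too weak for this, since it allows $Z_\ell$ to be of the order of $C_\ell/\ell$.

Fix $1\le j<d$ and put $\ell=d-j$ and $u=\gamma j$, where $\gamma=\alpha/(8\rho)$. A copy present at time $t$ is \emph{young} if it was created after $t-u$, and \emph{old} otherwise. Let $B_f$ be the number of young copies of $f$ whose server holds, at time $t$, another file of $A_\ell(t)$.

\begin{lemma}[Switching]\label{lemswitch}
Let $t$ be deterministic, and let $\Gamma\subset\{\sigma_0\le t<\sigma\}$ be an event determined by the numbers of copies of the files during $[0,t]$. For $1\le n\le d$,
\[
\E\left[\binom{B_f}n;\Gamma\right]\le(Ke^{-u})^n\,\E\left[\binom{k_f(t)}n;\Gamma\right]+2^de^{-\sqrt N/K}.
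\]
\end{lemma}
\begin{proof}
We may assume $t\ge d\ge u+1$. Call a server \emph{vacant} if it is empty and does not fail during $[t-u,t]$. Copies arrive on a given server with intensity at most $2\rho$. As in the appendix, these arrivals can be embedded in independent Poisson processes with rate $2\rho$. A server is vacant if it fails in $[t-u-1,t-u)$, does not fail in $[t-u,t]$, and has no Poisson point in $[t-u-1,t]$. These events are independent and have probability at least $e^{-3\rho u}/K$. Since $3\rho u\le(\log N)/2$, there are at least $M=Ne^{-3\rho u}/K\ge2d$ vacant servers, except with probability at most $e^{-\sqrt N/K}$. Denote this event by $\mathcal V$.

A path $\omega$ on $[0,t]$ consists of an initial state and a list of failures and creations of copies, with their times. With respect to counting measure for the labels and Lebesgue measure for the times, its density is
\[
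p(\omega)=\binom Nd^{-F_N}\exp\Big(-Nt-\rho\int_0^t\sum_{f'}a_{f'}(s)\diff s\Big)\prod_{(s,f')}\frac{\rho a_{f'}(s-)}{N-k_{f'}(s-)},
\]
where the product runs over the creations of copies.

Choose $n$ of the copies counted by $B_f$ and assign to them distinct vacant servers. Let $\omega'$ be the path in which each of these copies is created on its assigned server, all other entries of the list being unchanged. Neither the former nor the new server of such a copy fails between its creation and $t$. Thus $\omega'$ is a legitimate path, and every file has the same number of copies in $\omega$ and $\omega'$ at all times. In particular $\Gamma$ is preserved.

No share $a_{f'}(s)$ is smaller in $\omega'$ than in $\omega$. Indeed a moved copy is alone on its new server, and the files of its former server have lost a competitor. The sum of the shares is the number of working servers. It increases by at most $n$, and only during $[t-u,t]$. Hence
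\[
p(\omega)\le e^{\rho nu}p(\omega').
\]

On $\Gamma\cap\mathcal V$ there are at least $\binom{B_f}n(M/2)^n$ ways to make the choices. Conversely, $\omega$ and the choices are determined by $\omega'$, a set of $n$ copies of $f$ present at time $t$, and their former servers. Each former server holds a file of $A_\ell(t)$ in $\omega'$. By~\eqref{tail} there are at most $K_0Ne^{-\alpha j}$ such servers. Summing over the labels and integrating over the times, which are not modified, we get
\[
(M/2)^n\,\E\left[\binom{B_f}n;\Gamma\cap\mathcal V\right]\le\big(K_0Ne^{\rho u-\alpha j}\big)^n\,\E\left[\binom{k_f(t)}n;\Gamma\right].
\]
The lemma follows since $4\rho u-\alpha j\le-u$.
\end{proof}

\begin{prop}\label{propwaste}
For $1\le j<d$,
\[
\E\int_{[\sigma_1,\sigma)}Z_{d-j}\diff t\le Ke^{-j/K}N\tau\rho^{-j}.
\]
\end{prop}
\begin{proof}
Write $\Lambda_j=N\tau\rho^{-j}$. By~\eqref{occup} it is enough to treat $j\ge J_0$, for a large constant $J_0$. One has
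\begin{equation}\label{split}
Z_\ell\le\sum_{f\in A_\ell}B_f+\sum_{f\in A_\ell}B'_f,
\end{equation}
where $B'_f$ is the number of old copies of $f$. Apply Lemma~\ref{lemswitch} with $n=1$ and $\Gamma=\{f\in A_\ell(t),\,\sigma_0\le t<\sigma\}$, and then~\eqref{occup}. This bounds the contribution of the first sum by $Ke^{-\gamma j}\Lambda_j$. It remains to show that files with few copies seldom have old ones.

\emph{A bound for a single file.} Old copies were present at time $t-u$, and their servers have not failed since. Hence $B'_f$ is dominated by a binomial variable with parameters $d$ and $e^{-u}$. Let $\nu_j=\lceil n_2+\ell e^{-u/2}\rceil$, with $n_2=8\log\rho/\gamma$. We use Lemma~\ref{lemswitch} with $n=\nu_j$, together with $\binom dn\le(ed/n)^n$ and $d\le\ell(1+j)$. For $j\ge J_0$,
\begin{align*}
\P\big(\max(B_f,B'_f)\ge\nu_j,\ \sigma_0\le t<\sigma\big)&\le2\big(K(1+j)e^{-u/2}\big)^{\nu_j}+2^de^{-\sqrt N/K}\\
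&\le2e^{-un_2/4}+\rho^{-2d}\le3\rho^{-2j}.
\end{align*}
Since $a_f\ge\ell-B_f-B'_f$ when $k_f=\ell$,
\begin{equation}\label{blocked}
\P\big(k_f(t)=\ell,\ a_f(t)<\ell-2\nu_j,\ \sigma_0\le t<\sigma\big)\le3\rho^{-2j}.
\end{equation}

\emph{Weighting by age.} At time $t\ge\sigma_0$, give to a copy of age $s$ the weight $\exp(\min(s,t-\sigma_0)/4)-1$, and let $O_f$ be the total weight of the copies of $f$. The sum of $e^{s/2}$ over these copies starts at $d$, and its drift is at most $\rho d$ minus half of its value. Its mean is thus at most $2\rho d$, and $\E[O_f(t)^2;t\ge\sigma_0]\le2\rho d^2$. Put
\[
V_\ell=\sum_{f:k_f=\ell}O_f,\qquad U_\ell=\sum_{k\le\ell}V_k.
\]
New copies have weight $0$, so the drift of $U_\ell$ is
\[
\frac14(U_\ell+C_\ell)-U_\ell+\ell V_{\ell+1}-\rho\sum_{f:k_f=\ell}a_fO_f.
\]
The four terms account for aging, for the destruction of copies in $A_\ell$, and for the files which enter and leave $A_\ell$ at the top.

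Write $\overline X=\E\int_{[\sigma_0,\sigma)}X\diff t$. By~\eqref{blocked} and the Cauchy--Schwarz inequality, the files with $a_f<\ell-2\nu_j$ contribute at most $KTF_Nd\rho^{-j}\le K\Lambda_j$ to $\overline V_\ell$. Since $U_\ell(\sigma_0)=0$ and $U_\ell\ge V_\ell\ge0$, the expected integral of the drift is nonnegative. With~\eqref{occup}, this gives
\[
\Big(\frac34+\rho(\ell-2\nu_j)^+\Big)\overline V_\ell\le\ell\,\overline V_{\ell+1}+K\ell\Lambda_j.
\]
The numbers $z_j=\overline V_{d-j}/\Lambda_j$ therefore satisfy $z_{J_0-1}\le K$ and
\[
z_j\le q_j(z_{j-1}+K),\qquad q_j=\frac{\rho\ell}{3/4+\rho(\ell-2\nu_j)^+},\qquad J_0\le j<d.
\]
We may assume $e^{-\gamma J_0/2}\le1/8$. If $\ell\ge8(n_2+1)$, then $2\nu_j\le\ell/2$ and $q_j\le1+4\nu_j/\ell$. Otherwise $\ell$ and $q_j$ are bounded. In both cases
\[
\log q_j\le\frac K{d-j}+Ke^{-\gamma j/2}.
\]
As $\sum_{i\le j}1/(d-i)\le1+\log(1+j)$, iteration gives $z_j\le K(1+j)^K$. Summing over the levels, $\overline U_\ell\le K(1+j)^K\Lambda_j$.

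From time $\sigma_1$ on, an old copy has weight at least $e^{\gamma j/4}-1$. The second sum in~\eqref{split} thus contributes at most $K(1+j)^Ke^{-\gamma j/4}\Lambda_j$, which completes the proof.
\end{proof}

\section{The Decay of the Network}\label{secdecay}
We now pass to the time scale $t\mapsto\tau t$ and write $y_j^N(t)=y_j(\tau t)$. Error terms $o(1)$ tend to $0$ in probability, uniformly on $[0,t_0]$.

Fix $J$ and multiply $W_{d-J}$ by $\rho^d/(N\tau)=d(\rho-1)^2/(\rho N)$. Since $w_L(0)\to\rho/(\rho-1)^2$, the lost files contribute $\beta_N-y_0+o(1)$. By~\eqref{wbound}, the files alive contribute at most $\beta_N\rho^{-d/2}+2D/N$. The martingale part of $W_{d-J}$, stopped when a server first holds more than $\log^2N$ files, has variance at most
\[
K\log^2N\sum_k\rho^{-2k}\,\E\int_0^\infty C_k\diff t\le KF_N\log^2N=o(F_N^2).
\]
Finally $0\le y_J-C_{d-J}/N\le D/N$. Lemma~\ref{lemW} therefore gives, for any policy and $0\le s\le t\le t_0$,
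\begin{multline}\label{balance}
y_0^N(s)-y_0^N(t)=\rho^J\int_s^ty_J^N(u)\diff u+\sum_{J<j<d}\frac{\rho^j}{N\tau}\int_{\tau s}^{\tau t}Z_{d-j}(u)\diff u\\
+O\Big(\frac{D(\tau s)+D(\tau t)}N\Big)+o(1).
\end{multline}

Let $x(t)$ be defined by~\eqref{decay}. The function $\log y-y/(\rho-1)$ is increasing on $(0,\rho-1]$ and has derivative $1/\Theta(y)$. Hence $\beta x(t)$ is the solution of $\dot y=-\Theta(y)$, with values in $(0,\rho-1)$ for $t>0$, such that $y(0+)=\min(\beta,\rho-1)$.

\begin{theorem}[Upper Bound for All Policies]\label{thopt}
Under~\eqref{scaling}, for any sequence of policies and any $t,\eps>0$,
\[
\lim_{N\to\infty}\P\left(\frac{F(\tau_Nt)}{F_N}\ge x(t)+\eps\right)=0.
\]
\end{theorem}
\begin{proof}
Take $t_0$ larger than the time in the statement. The processes $y_j^N$ are bounded, so they are tight for the weak topology of $L^2[0,t_0]$. Let $(\bar y_j)_{j\ge0}$ be a joint limit in distribution along a subsequence. By Skorokhod's representation the convergence may be assumed almost sure. Since $y_0^N$ is nonincreasing, so is $\bar y_0$, and $y_0^N$ converges at each interior continuity point of $\bar y_0$.

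Integrate~\eqref{cross} with $\ell=d-j$ over $[\tau s,\tau t]$ and divide by $N\tau$. The boundary terms are $O(1/\tau)$ and the martingale has variance $O(\log^4N/(N\tau))$. Using $a(A_{\ell-1})\le H(A_{\ell-1})$, Relations~\eqref{cover} and~\eqref{occup}, and the concavity of $g$, we get, for fixed $s<t$,
\[
\frac1{t-s}\int_s^ty_j^N\diff u\le g\Big(\frac1{t-s}\int_s^ty_{j+1}^N\diff u\Big)+o(1).
\]
Let $N\to\infty$ and then shrink the interval. This gives $\bar y_j\le g(\bar y_{j+1})$ almost everywhere. By~\eqref{occup}, $\E\int_0^{t_0}\bar y_j\diff u\le K\rho^{-j}$, so $\bar y_j\to0$ almost everywhere. As $g$ maps $[0,\rho-1)$ into itself, it follows that
\[
\bar y_0<\rho-1\quad\text{and}\quad\bar y_J\ge\pi_J(\bar y_0)\quad\text{almost everywhere}.
\]

By~\eqref{occup} again, along a further subsequence $D(\tau t)/N\to0$ in probability for almost every $t$. Drop the nonnegative terms $Z_{d-j}$ in~\eqref{balance}, let $N\to\infty$, and then let $J\to\infty$. For almost all $s<t$,
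\[
\bar y_0(s)-\bar y_0(t)\ge\int_s^t\Theta(\bar y_0(u))\diff u.
\]
As long as $\bar y_0>0$, the nonincreasing function $\log\bar y_0-\bar y_0/(\rho-1)$ thus has derivative at most $-1$ almost everywhere. Since $\bar y_0(0+)\le\min(\beta,\rho-1)$, we conclude that $\bar y_0\le\beta x$ almost everywhere. This holds for every limit point. The theorem follows from the monotonicity of $y_0^N$ and the continuity of $x$.
\end{proof}

\begin{theorem}[Decay under the Priority Policy]\label{thdecay}
Under~\eqref{scaling} and the priority policy, $F(\tau_Nt)/F_N$ converges in probability to $x(t)$, uniformly on compact subsets of $(0,\infty)$, and of $[0,\infty)$ if $r\le1$. For $t>0$ and $j\ge0$, in probability,
\[
\lim_{N\to\infty}\frac{|A_{d-j}(\tau_Nt)|}{F(\tau_Nt)}=\frac1{rx(t)+(1-rx(t))\rho^j}.
\]
\end{theorem}
\begin{proof}
Fix $b<\rho-1$ and put $s=(\sigma_1\wedge T)/\tau$. If $s<t_0$, apply~\eqref{balance} from time $s$. W.h.p.\ $D/N\le K/d$ on $[\sigma_1,T]$. By Proposition~\ref{propeq}, $y_J^N$ can be replaced by $\pi_J(y_0^N)$. By Proposition~\ref{propwaste}, the sum over $j>J$, stopped at $\sigma$, has mean at most $Ke^{-J/K}$. Letting $N$ and then $J$ tend to infinity, we obtain
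\[
\sup_{s\le t\le t_0}\Big|y_0^N(t)-y_0^N(s)+\int_s^t\Theta(y_0^N(u))\diff u\Big|\longrightarrow0
\]
in probability.

Let $y^{(b)}$ be the solution of $\dot y=-\Theta(y)$ starting from $\min(\beta,b)$. The function $\Theta$ is Lipschitz on $[0,b]$. Gronwall's inequality and~\eqref{start} give, for $s\le t\le t_0$,
\[
y_0^N(t)\ge y^{(b)}(t-s)-o(1)\ge y^{(b)}(t)-o(1).
\]
For $t\le s$, the bound $y_0^N(t)\ge y^{(b)}(t)-o(1)$ follows from~\eqref{start} by monotonicity. When $b$ increases to $\rho-1$, $y^{(b)}(t)$ converges to $\beta x(t)$. Together with Theorem~\ref{thopt}, this proves convergence at each $t>0$. It is uniform as stated because the processes are monotone and the limit is continuous.

For the last assertion choose $b\in(\beta x(t),\rho-1)$. Then $\sigma_1\le\tau t$ w.h.p., and Proposition~\ref{propeq} gives the limit $\pi_j(\beta x(t))/(\beta x(t))$, which is~\eqref{profile}.
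\end{proof}

Inverting the function $x$ gives the durability of the network.

\begin{corollary}
For $\delta\in(0,1)$, let $T_N(\delta)=\inf\{t:F(t)\le(1-\delta)F_N\}$. Under~\eqref{scaling} and the priority policy, $T_N(\delta)/\tau_N$ converges in probability to
\[
t(\delta)=\begin{cases}-\log(1-\delta)-r\delta&\text{if }r\le1,\\
-\log(r(1-\delta))+r(1-\delta)-1&\text{if }r>1\text{ and }r(1-\delta)<1,\\
0&\text{otherwise.}\end{cases}
\]
For any sequence of policies and $\eps>0$, $\P(T_N(\delta)/\tau_N\ge t(\delta)+\eps)\to0$.
\end{corollary}

\section{The Choice of the Number of Copies}\label{seccopies}
Assumption~\eqref{scaling} is now dropped. The first result optimizes simultaneously the number of files, the number of copies, the initial state and the policy, for a given horizon.

\begin{theorem}[Capacity for a Given Horizon]\label{thcap}
Let $\rho>1$ and $t_N\to\infty$ with $\log t_N=O(\log N)$. For any $d_N=o(N)$, any initial states with $O(N)$ copies in all, and any policies,
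\[
\limsup_{N\to\infty}\frac{\log t_N}N\,\E F(t_N)\le(\rho-1)\log\rho.
\]
The bound is attained by the priority policy, with the initial state of Section~\ref{secmodel}, $d=\lceil\log_\rho(t_N\log^2t_N)\rceil$ and $F_N=\lfloor(\rho-1)N/d\rfloor$. In this case $F(t_N)/F_N\to1$ in probability.
\end{theorem}
\begin{proof}
The drift of $h_*$ satisfies~\eqref{logistic} up to $O(d/N)$, and the drift of $c_*$ is at most $\rho h_*-c_*$. Taking expectations gives $\E c_*\le\rho-1+o(1)$ on $[t_N/2,t_N]$. For any $L$, one has $F\le Nc_*/L+C_L$. The first part of Lemma~\ref{lemW} holds for every $d$ and every initial state. Since $F$ is nonincreasing, averaging over $[t_N/2,t_N]$ yields
\[
\E F(t_N)\le\frac{(\rho-1+o(1))N}L+\frac{KN\rho^L}{t_N}.
\]
The upper bound follows with $L=\lfloor\log_\rho(t_N/\log^2t_N)\rfloor$. For the network of the second assertion, \eqref{scaling} holds with $r=1$, and $t_N/\tau_N\to0$. Theorem~\ref{thdecay} applies.
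\end{proof}

If the policy may also choose the destinations of the copies, the same proof with $v_*\le\rho$ gives the upper bound $\rho\log\rho$. Random placement thus costs at most a factor $1-1/\rho$ in the number of files. We do not determine the optimum over this larger class of policies.

We conclude with the regime of~\cite{ARS}, in which $d$ is fixed. Consider the birth and death process on $\{1,\dots,d\}$, killed at $0$, with death rate $k$ in state $k$ and birth rate $\rho k$ for $k<d$. Let $-\kappa_d$ be the largest eigenvalue of its generator. For example,
\[
\kappa_2=\frac12\Big(3+\rho-\sqrt{(3+\rho)^2-8}\Big).
\]
The upper bound below is of the kind obtained in~\cite{ARS}. The lower bound shows that the exponent is exact.

\begin{prop}
Let $\rho>0$ and $d\ge2$ be fixed, and assume $dF_N/N\to\beta>0$. Under the priority policy, with the initial state of Section~\ref{secmodel}, there is $K$ such that, for all $t\ge0$,
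\[
\frac{e^{-\kappa_dt}}K\le\liminf_{N\to\infty}\frac{\E F(t)}{F_N}\le\limsup_{N\to\infty}\frac{\E F(t)}{F_N}\le Ke^{-\kappa_dt}.
\]
\end{prop}
\begin{proof}
Let $\varphi$ be a positive right eigenvector for $-\kappa_d$, with $\varphi(0)=0$. It is nondecreasing, because the survival probability is nondecreasing in the initial state. Since $a_f\le k_f$, the drift of $V=\sum_f\varphi(k_f)$ is at most $-\kappa_dV$. This gives the upper bound. The proof of the first assertion of Proposition~\ref{propconc} also applies to fixed $d$, so the martingale part of $V/N$ vanishes on bounded intervals. Hence, for each $t$, w.h.p.\ $\int_0^tV\diff s/N\le K$, with $K$ independent of $t$.

Call a file \emph{isolated} if it is alive and none of its servers holds another file. Let $V'$ be the sum of $\varphi(k_f)$ over the isolated files. Such a file has the jump rates of the birth and death process. It comes to share a server at rate at most $2\rho dNh_*/(N-d)\le KV/N$. Therefore
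\[
V'(t)\exp\Big(\kappa_dt+\frac KN\int_0^tV(s)\diff s\Big)
\]
is a submartingale. For fixed $t$, both $V'(t)/F_N$ and the exponential are bounded uniformly in $N$. It follows that $\E V'(t)\ge e^{-\kappa_dt}\,\E V'(0)/K-o(N)$. A file is initially isolated with probability tending to $e^{-d\beta}$, and $V'\le KF$. The lower bound follows.
\end{proof}

\appendix
\section*{Appendix. Concentration Estimates}
Assumption~\eqref{scaling} is in force. The total rate of transitions of the network is at most $(1+\rho)N$.

\begin{lemma}\label{lemdrift}
Let $\sigma'\le\sigma''\le T$ be stopping times, and let $Y$ be an adapted process with $Y(\sigma')\le0$. Assume that, between $\sigma'$ and $\sigma''$,
\begin{itemize}
\item $Y$ jumps only at transitions of the network, by at most $N^{-2/3}$ in absolute value, and is $N$-Lipschitz between them;
\item the drift of $Y$ is at most $-1$ whenever $Y\ge0$.
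\end{itemize}
Then, for every $\xi>0$, w.h.p.\ $Y<\xi$ on $[\sigma',\sigma'']$.
\end{lemma}
\begin{proof}
Let $s=N^{1/4}$ and let $\Delta$ be the drift of $Y$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the drift of $e^{sY}$ is at most $se^{sY}(\Delta+(1+\rho)N^{-1/12})$. This is negative when $Y\ge0$ and at most $N^2$ otherwise. By optional stopping, $Y$ reaches $\xi$ with probability at most $(1+N^2T)e^{-s\xi}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propconc}]
Fix a set $A$ and an integer $n\le T$. Let $Q_i$ be the number of copies of files of $A$ present on server $i$ at some time of $[n,n+1]$. These copies arrive on a given server with intensity at most $\rho d|A|/(N-d)\le2\rho m_A$. On an enlarged probability space, add points so that each intensity equals $2\rho m_A$. Counting processes with constant intensities and no common jumps are independent Poisson processes, see Br\'emaud~\cite{Bremaud}. The completed processes, the failure processes and the initial state are thus independent.

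Let $Q'_i$ be the initial number of copies of $A$ on server $i$, plus the number of its Poisson points between its last failure before $n$, or time $0$ if there is none, and $n+1$. Then $Q_i\le Q'_i$. If $\mathcal E$ is a standard exponential variable, for $k\ge1$,
\begin{equation}\label{factorial}
\E\binom{Q'_i}k\le\frac{\E\big[(m_A+2\rho m_A(1+\mathcal E))^k\big]}{k!}\le(9\rho m_A)^k.
\end{equation}
We use the following facts from Joag-Dev and Proschan~\cite{JP}. The indicators of a uniform subset of given size are negatively associated. This property is preserved by independent unions and by increasing functions of disjoint sets of variables. It implies $\E\prod_i\phi(Q'_i)\le\prod_i\E\phi(Q'_i)$ for every nonnegative monotone $\phi$. Chernoff's bounds therefore apply to $(Q'_i)$, and to the initial numbers of copies on the servers, as they do to independent variables.

(1) Take for $A$ the set of all files. By~\eqref{factorial}, $Q'_i$ has an exponential moment bounded uniformly in $N$. A union bound over $i$ and $n$ gives the assertion.

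(2) Write $m=m_A>0$. On $[n,n+1]$, $C(A)-H(A)\le\sum_i(Q'_i-1)^+$. If $m\le m_0$ and $m_0$ is small, \eqref{factorial} gives
\[
\E\,m^{-(Q'_i-1)^+/2}\le1+\sum_{k\ge2}m^{-(k-1)/2}(9\rho m)^k\le\exp(Km^{3/2}).
\]
As $Nm=d|A|$, the probability that~\eqref{small} fails on $[n,n+1]$ is at most
\[
\exp\big(Kd|A|\sqrt m\big)\,m^{(n_0+d\sqrt m)|A|/2}\le m^{n_0|A|/2},
\]
after decreasing $m_0$. There are at most $(e\beta_N/m)^{|A|}\le m^{-2|A|}$ sets of this size. Moreover $m^{|A|}\le d/N$, because $(dk/N)^k$ decreases in $k$ as long as $dk/N\le1/e$. For $n_0\ge4$, the total probability of failure is thus at most $(T+1)F_N(d/N)^{n_0/2-2}$. It tends to $0$ if $n_0$ is large.

(3) Fix $\eps>0$. There are $e^{o(N)}$ pairs $(A,n)$, so it suffices to obtain probabilities exponentially small in $N$. Chernoff's bound does this for $h_A(0)$, whose mean is $1-(1-d/N)^{|A|}$.

The drifts of $c_A$ and $h_A$ are the right-hand sides of~\eqref{fluid}, up to $O(d/N)$. Consider a compensated jump process with jumps bounded by a constant $M$, occurring at rate at most $(1+\rho)N$. By the exponential martingale inequality, its oscillation on $[n,n+1]$ exceeds $\eps N$ with exponentially small probability. This covers $H(A)$, and the jumps of $C(A)$ of size at most $M$.

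The sum of the remaining jumps of $C(A)$, and its compensator, are both bounded in absolute value by $\sum_iQ'_i\mathbf 1_{\{Q'_i>M\}}$, with $Q'_i$ taken for the set of all files. If $M$ is large, Chernoff's bound shows that this sum exceeds $\eps N$ with exponentially small probability. Since $\eps$ is arbitrary and the estimates are uniform over the policies, a suitable sequence $\eps_N\to0$ exists.
\end{proof}

\end{document}
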